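\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\aA}{\mathcal{A}}
\newcommand{\bB}{\mathcal{B}}
\newcommand{\iI}{\mathcal{I}}
\newcommand{\uU}{\mathcal{U}}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
\newcommand{\io}{\in\omega}
\newcommand{\concat}{{^\smallfrown}}
\newcommand{\seqn}[1]{\big\langle#1\colon\ n\io\big\rangle}
\newcommand{\seqk}[1]{\big\langle#1\colon\ k\io\big\rangle}

\begin{document}

\title{Sets of finite measure and the $\ell_1$-Grothendieck property}
\author{Claude}
\date{Autonomous unpublished manuscript}

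\begin{abstract}
K\k{a}kol, Sobota, and Zdomskyy proved that every infinite basically disconnected compact space has a continuous image with the $\ell_1$-Grothendieck property but without the Grothendieck property. We give a short proof of this theorem and show that a single separable image works in all cases. It is the Stone space of the algebra of sets of finite or cofinite measure, for an explicit finitely additive measure on $\omega\times\omega$. Apart from Stone duality, the proof uses only the Grothendieck property of $\ell_\infty$ and the Schur property of $\ell_1$. We also give a direct proof of their theorem on limits of inverse systems of simple extensions.
\end{abstract}

\maketitle

\section{Introduction}

A compact space $K$ is said to have \textit{the Grothendieck property} if weak* convergence and weak convergence agree for sequences of Radon measures on $K$. The basic example is $\beta\omega$ (\cite{Gro53}), and the basic non-example is a convergent sequence with its limit; see \cite{GK21} for a survey. K\k{a}kol, Sobota, and Zdomskyy \cite{KSZ23} studied what happens if only measures from the space $\ell_1(K)$ of purely atomic measures, or from the space $\Delta(K)$ of finitely supported measures, are taken into account.

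\begin{definition}
A compact space $K$ has \textit{the $\ell_1$-Grothendieck property} (resp. \textit{the $\Delta$-Grothendieck property}) if all weak* convergent sequences in $\ell_1(K)$ (resp. in $\Delta(K)$) converge weakly. It has \textit{the csJNP} (resp. \textit{the fsJNP}), that is, the countably (resp. finitely) supported Josefson--Nissenzweig property, if some sequence of measures of norm $1$ in $\ell_1(K)$ (resp. in $\Delta(K)$) is weak* null.
\end{definition}

They observed that the first two properties are equivalent to each other and to the failure of either of the last two. Their main construction, \cite[Theorem 5.3 and Corollary 5.4]{KSZ23}, shows that the $\ell_1$-Grothendieck property is strictly weaker than the Grothendieck property. Our aim is to give a simpler proof of this result, in the following slightly stronger form, where $L$ does not depend on $K$.

\begin{theorem}\label{thm:main}
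There is a separable compact space $L$ such that:
\begin{enumerate}
\item $L$ does not have the Grothendieck property;
\item $L$ has the $\ell_1$-Grothendieck property;
\item every infinite basically disconnected compact space $K$ maps continuously onto $L$.
\end{enumerate}
\end{theorem}

The construction in \cite{KSZ23}, which first appeared in \cite{KSZ20}, develops an idea of Plebanek \cite{Ple05}. It starts from non-atomic probability measures $\mu_n$ living on disjoint clopen subsets of $K$ and uses the ideal of clopen sets $A$ with $\mu_n(A)\to0$. The proof of the $\ell_1$-Grothendieck property then has three stages. A hypothetical Josefson--Nissenzweig sequence is made disjointly supported, by means of the Kadec--Pe\l czy\'nski--Rosenthal Subsequence Splitting Lemma. A pseudo-union lemma for the ideal pushes its mass into the chosen clopen sets. A further diagonalization, with sets of small measure, gives a contradiction. Related algebras and two-case diagonal arguments occur in the work of Borodulin-Nadzieja and Selim \cite{BNS12}. Algebras generated by ideals on $\omega$ were recently studied by Sobota and \.Zuchowski \cite{SZ25}, but in their main examples the Grothendieck property fails already for finitely supported measures.

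We keep Plebanek's idea of disjointly carried non-atomic measures, as well as the use of small neighborhoods of finite sets from the last stage above. However, we work on a countable set and with the ideal of those $A$ for which $\sum_n\mu_n(A)<\infty$. Thus $L$ is obtained in the same way as the convergent sequence is obtained from the finite--cofinite algebra, with the counting measure replaced by a non-atomic one. The three stages are then replaced by one covering lemma (Lemma \ref{lem:cover}), which comes down to the inequality $\sum_j2^{-j}<\infty$. No disjointification and no pseudo-unions are needed, and the space $K$ enters only at the very end, through an embedding of Boolean algebras. The method also covers algebras with Haydon's Subsequential Completeness Property, as was suspected in \cite[Section 5]{KSZ23}; see Remark \ref{rem:scp}.

\medskip

The last section is independent of Theorem \ref{thm:main}. It contains a direct proof of \cite[Theorem 6.10]{KSZ23}, the result which shows that many known consistent examples of Efimov spaces have the fsJNP.

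\begin{theorem}\label{thm:simple}
Every infinite limit of an inverse system of simple extensions has the fsJNP.
\end{theorem}

The original argument goes through Maharam types, uniformly regular measures, and uniformly distributed sequences. Ours counts the nodes of a binary tree.

\section{Preliminaries and notation}

Compact spaces are Hausdorff, and measures on them are finite signed Radon measures, identified with functionals on $C(K)$. The variation of $\nu$ is denoted by $|\nu|$. The space $\ell_1(K)$ consists of the measures $\sum_{i\io}a_i\delta_{x_i}$ with $x_i\in K$ and $\sum_i|a_i|<\infty$, and $\Delta(K)$ consists of the finite sums. A compact space is \textit{basically disconnected} if the closures of its cozero sets are open. Such a space is totally disconnected, and the closure of a countable union of its clopen subsets is clopen.

We write $St(\bB)$ for the Stone space of a Boolean algebra $\bB$, and $[A]$ for the clopen set of all ultrafilters containing $A\in\bB$. An embedding of Boolean algebras induces a continuous surjection of their Stone spaces in the opposite direction. A finitely additive probability measure on $\bB$ is identified with its unique Radon extension to $St(\bB)$. A bounded sequence of measures on $St(\bB)$ converges weak* to $\nu$ if and only if it converges to $\nu$ on every clopen set. For a set $A$ we have $St(\wp(A))=\beta A$ and $C(\beta A)=\ell_\infty(A)$.

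We will use two classical theorems (see \cite[Chapter VII]{Die84}).
\begin{itemize}
\item[(G)] (Grothendieck \cite{Gro53}) For a countable set $A$, every weak* null sequence of measures on $\beta A$ is weakly null.
\item[(S)] (Schur) Every weakly null sequence in $\ell_1(K)$ is norm null.
\end{itemize}
In (S) it does not matter whether the weak topology is that of $\ell_1(K)$ or that of $C(K)^*$, by the Hahn--Banach theorem.

\section{Weak* null sequences of atomic measures}

For completeness we prove the equivalences of \cite[Theorem 4.1]{KSZ23}, with one more condition added. Theorem \ref{thm:main} needs only the implication (5)$\Rightarrow$(1).

\begin{proposition}\label{prop:equiv}
For a compact space $K$ the following conditions are equivalent:
\begin{enumerate}
\item the $\ell_1$-Grothendieck property;
\item the $\Delta$-Grothendieck property;
\item the failure of the fsJNP;
\item the failure of the csJNP;
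\item every weak* null sequence in $\ell_1(K)$ is norm null.
\end{enumerate}
\end{proposition}

\begin{proof}
(5)$\Rightarrow$(1). Let $\seqk{\nu_k}$ be a weak* convergent sequence in $\ell_1(K)$. Whenever $k_j,l_j\to\infty$, the differences $\nu_{k_j}-\nu_{l_j}$ are weak* null, hence norm null. So $\seqk{\nu_k}$ is a Cauchy sequence and converges even in norm.

The implications (1)$\Rightarrow$(2) and (5)$\Rightarrow$(4)$\Rightarrow$(3) are trivial, and (2)$\Rightarrow$(3) follows from (S). Finally, if (5) fails, then by passing to a subsequence and normalizing we get a weak* null sequence of measures of norm $1$ in $\ell_1(K)$. Approximating its $k$-th term to within $2^{-k}$ by an element of $\Delta(K)$ of norm $1$, we see that (3) fails.
\end{proof}

\section{An $\ell_1$-Grothendieck space without the Grothendieck property}

Fix a free ultrafilter $\uU$ on $\omega$ and, for $E\sub\omega$, put
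\[d(E)=\lim_{k\to\uU}\frac{|E\cap\{0,\ldots,k\}|}{k+1}.\]
This is a finitely additive probability measure on $\wp(\omega)$, and each residue class modulo $q$ has measure $1/q$. Let $\Omega=\omega\times\omega$, let $X_n=\{n\}\times\omega$ be its $n$-th row, and let $R_j=\bigcup_{n<j}X_n$. For $A\sub\Omega$ put
\[\mu_n(A)=d\big(\{i\io\colon\ (n,i)\in A\}\big)\qquad\text{and}\qquad m(A)=\sum_{n\io}\mu_n(A).\]
Then $m$ is finitely additive, $m(R_j)=j$, and $m(\Omega)=\infty$. Define
\[\iI=\{A\sub\Omega\colon\ m(A)<\infty\},\qquad\bB=\iI\cup\{\Omega\sm A\colon\ A\in\iI\},\qquad L=St(\bB).\]
The family $p=\bB\sm\iI$ is a point of $L$, and every other point of $L$ contains a member of the ideal $\iI$. The principal ultrafilters form a countable dense subset of $L$, so $L$ is separable.

\begin{lemma}\label{lem:notgr}
$L$ does not have the Grothendieck property.
\end{lemma}

\begin{proof}
Regard each $\mu_n$ as a probability measure on $L$. For $A\in\iI$ we have $\mu_n(A)\to0$ and $\mu_n(\Omega\sm A)\to1$, so $\mu_n\to\delta_p$ weak*. The convergence is not weak, because the open set $W=\bigcup_n[X_n]$ satisfies $\mu_n(W)=1$ for all $n$, while $\delta_p(W)=0$.
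\end{proof}

\begin{lemma}\label{lem:cover}
For each $j\io$ let $S_j$ be a finite subset of $L\sm\big(\{p\}\cup[R_j]\big)$. Then there is $C\in\iI$ such that $\bigcup_jS_j\sub[C]$.
\end{lemma}

\begin{proof}
First note that every ultrafilter $x\in L\sm\{p\}$ contains sets of arbitrarily small measure $m$. Indeed, take $A\in x\cap\iI$ and $\eps>0$. Choose $N$ with $m(A\sm R_N)<\eps$, and then $q$ with $N/q<\eps$. The set $A$ is covered by $A\sm R_N$ and the $q$ sets $\{(n,i)\in R_N\colon\ i\equiv r\bmod q\}$, $r<q$. All of them have measure less than $\eps$, and one of them belongs to $x$.

Hence there are sets $C_j$ with $S_j\sub[C_j]$ and $m(C_j)\le2^{-j}$. Since $S_j$ misses $[R_j]$, we may assume that $C_j\cap R_j=\emptyset$. Put $C=\bigcup_jC_j$. The row $X_n$ meets no $C_j$ with $j>n$, so finite additivity gives $\mu_n(C)\le\sum_{j\le n}\mu_n(C_j)$. Summing over $n$, we get $m(C)\le\sum_jm(C_j)\le2$.
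\end{proof}

\begin{lemma}\label{lem:null}
Every weak* null sequence $\seqk{\nu_k}$ in $\ell_1(L)$ is norm null.
\end{lemma}

\begin{proof}
If $A\in\iI$, then $\wp(A)\sub\bB$, so $[A]$ is a clopen copy of $\beta A$. The restrictions of the measures $\nu_k$ to this clopen set are weak* null, so (G) and (S) yield
\begin{equation}\label{eq:local}
\lim_{k\to\infty}|\nu_k|([A])=0\qquad\text{for every }A\in\iI.
\end{equation}
Suppose that $\limsup_k|\nu_k|(L\sm\{p\})>\eps>0$. By \eqref{eq:local} for $A=R_j$, there are $k_0<k_1<\ldots$ such that
\[|\nu_{k_j}|\big(L\sm(\{p\}\cup[R_j])\big)>\eps.\]
As $\nu_{k_j}$ is purely atomic, some finite set $S_j\sub L\sm(\{p\}\cup[R_j])$ satisfies $|\nu_{k_j}|(S_j)>\eps$. For the set $C\in\iI$ given by Lemma \ref{lem:cover} we then have $|\nu_{k_j}|([C])>\eps$ for all $j$, which contradicts \eqref{eq:local}.

Thus $|\nu_k|(L\sm\{p\})\to0$. Since $\nu_k(L)\to0$, also $\nu_k(\{p\})\to0$.
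\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) is Lemma \ref{lem:notgr}, and part (2) follows from Lemma \ref{lem:null} and Proposition \ref{prop:equiv}.

For (3) we use the standard embedding of a power set. Choose pairwise disjoint non-empty clopen sets $U_t\sub K$, $t\in\Omega$. The closure of their union is clopen, so after adding its complement to one of them we may assume that the union is dense. For $A\sub\Omega$ let $h(A)$ be the clopen set $\overline{\bigcup_{t\in A}U_t}$. The map $h$ preserves finite unions and sends non-empty sets to non-empty sets, and $h(\Omega)=K$. Moreover, $h(A)$ misses the open set $\bigcup_{t\notin A}U_t$ and so, being open, it misses its closure $h(\Omega\sm A)$. Therefore $h$ embeds $\wp(\Omega)$, and with it $\bB$, into the algebra of clopen subsets of $K$. By Stone duality, $K$ maps continuously onto $L$.
\end{proof}

\begin{remark}\label{rem:scp}
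Let $K$ be an infinite totally disconnected compact space whose clopen algebra has \textit{the Subsequential Completeness Property}, i.e. every disjoint sequence has an infinite subsequence with a supremum. Then $K$, too, has a continuous image satisfying (1) and (2) of Theorem \ref{thm:main}.

Indeed, $K$ has the Grothendieck property by Haydon's theorem \cite{Hay81}. So it is not scattered and carries a non-atomic probability measure $\lambda$ (\cite[Theorem 19.7.6]{Sem71}). Take disjoint clopen sets $X_n$ of positive measure, put $\mu_n=\lambda(\,\cdot\cap X_n)/\lambda(X_n)$, and define $R_j$, $m$, $\iI$, $\bB$, $L$, and $p$ as before, now using clopen subsets of $K$. Lemma \ref{lem:notgr} is unchanged, and \eqref{eq:local} holds because $[A]$ is homeomorphic to the clopen set $A\sub K$. Points other than $p$ still have neighborhoods of small measure, since each $R_N$ is a finite union of clopen sets of arbitrarily small measure $m$.

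In the proof of Lemma \ref{lem:null} choose $k_j$, $S_j$, and $C_j$ recursively, with $R_j\cup\bigcup_{i<j}C_i\in\iI$ in place of $R_j$. The sets $C_j$ are then disjoint, so for some infinite $M\sub\omega$ the family $\{C_j\colon j\in M\}$ has a supremum $C$. The clopen set $X_n\sm\bigcup_{j\le n}C_j$ misses every $C_j$ and hence misses $C$. Thus again $m(C)\le2$, and $|\nu_{k_j}|([C])>\eps$ for $j\in M$ contradicts \eqref{eq:local}.
\end{remark}

\section{Simple extensions and binary trees}

An inverse system $\big\langle K_\alpha,\pi_\alpha^\beta\colon\alpha\le\beta\le\delta\big\rangle$ of totally disconnected compact spaces is \textit{a system of simple extensions} if it is continuous at limit ordinals, $K_0$ is a singleton, and each map $\pi_\alpha^{\alpha+1}$ has one two-point fiber, over a point $x_\alpha$, all its other fibers being singletons. Its limit is $K_\delta$.

Trees of the kind used below go back to Koppelberg \cite{Kop89}, and Borodulin-Nadzieja \cite{PBN07} used them to define measures on such limits. The final formula is modeled on the sequence on the Cantor space from \cite[Section 6.2]{KSZ23}.

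\begin{proof}[Proof of Theorem \ref{thm:simple}]
If $K_\delta$ is scattered, then it contains a sequence of points $z_n\neq z$ converging to $z$, and the measures $\frac12(\delta_{z_n}-\delta_z)$ witness the fsJNP. Otherwise $K_\delta$ has a non-empty closed subset $P$ without isolated points, and it is enough to show that $P$ has the fsJNP. Put
\[\aA_\alpha=\big\{P\cap(\pi_\alpha^\delta)^{-1}[W]\colon\ W\sub K_\alpha\text{ is clopen}\big\}.\]
These algebras increase continuously from $\aA_0=\{\emptyset,P\}$ to the algebra $\aA_\delta$ of all clopen subsets of $P$. Say that $V$ \textit{splits} $U$ if both $U\cap V$ and $U\sm V$ are non-empty. We need two observations.
\begin{itemize}
\item[(a)] If no member of $\aA_\alpha$ splits $U\sub P$ and $V\in\aA_{\alpha+1}$ does, then no member of $\aA_{\alpha+1}$ splits $U\cap V$ or $U\sm V$. This is because $\pi_\alpha^\delta[U]$ is a singleton, so $\pi_{\alpha+1}^\delta[U]$ has at most two points.
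\item[(b)] If $U_1,\ldots,U_r\in\aA_\alpha$ are disjoint and $V\in\aA_{\alpha+1}$, then $V\cap U_i\in\aA_\alpha$ for all but at most one $i$. To see this, represent the sets $U_i$ by disjoint clopen subsets of $K_\alpha$. At most one of these contains $x_\alpha$, and over each of the others $\pi_\alpha^{\alpha+1}$ is a homeomorphism.
\end{itemize}

Define non-empty clopen sets $U_s\sub P$, $s\in2^{<\omega}$, starting with $U_\emptyset=P$. Given $U_s$, which has more than one point, consider the first algebra of the chain containing a set $V$ that splits $U_s$. By continuity its index is a successor ordinal $\alpha_s+1$. Put $U_{s\concat0}=U_s\cap V$ and $U_{s\concat1}=U_s\sm V$. By (a) we have $\alpha_{s\concat i}\ge\alpha_s+1$, so $U_s\in\aA_{\alpha_s}$ by induction on the length of $s$. In particular:
\begin{itemize}
\item[(c)] If some member of $\aA_{\alpha+1}$ splits $U_s$, then $U_s\in\aA_\alpha$.
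\end{itemize}

Let $N_n(V)$ be the number of those $t\in2^n$ for which $V$ splits $U_t$. We prove by induction on $\alpha$ that $N_n(V)/2^n\to0$ for all $V\in\aA_\alpha$. Only the successor step needs an argument, so let $V\in\aA_{\alpha+1}$ and fix $l\io$. Let $T$ be the set of those $s\in2^l$ for which $V$ splits $U_s$. By (c) and (b), the set $T'=\{s\in T\colon V\cap U_s\in\aA_\alpha\}$ omits at most one element of $T$. If $n\ge l$, $t\in2^n$, and $V$ splits $U_t$, then $s=t\restriction l$ belongs to $T$ and $V\cap U_s$ splits $U_t$. Hence
\[N_n(V)\le2^{n-l}+\sum_{s\in T'}N_n(V\cap U_s).\]
The inductive hypothesis gives $\limsup_nN_n(V)/2^n\le2^{-l}$, and $l$ was arbitrary.

Finally, pick $y_s\in U_s$ for every $s$ and put
\[\theta_n=\frac1{2^{n+1}}\sum_{s\in2^n}\big(\delta_{y_{s\concat0}}-\delta_{y_{s\concat1}}\big).\]
Then $\|\theta_n\|=1$ and $|\theta_n(V)|\le N_n(V)/2^{n+1}\to0$ for every clopen $V\sub P$. So $\seqn{\theta_n}$ witnesses the fsJNP.
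\end{proof}

\end{document}
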